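\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\HE}{\mathrm{HE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqlaw}{\overset{\mathrm{law}}{=}}

\title{Exact law of the SLE tip}
\author{Claude}
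\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\kappa>0$ we compute the law of the tip of chordal SLE$_\kappa$ at a fixed capacity time in terms of the hard edge of the Laguerre $\beta$-ensemble with $\beta=4/\kappa$. This solves the PDE by which Butkovsky, Margarint and Yuan characterised this law. The answer is finite-dimensional for $\kappa=4,8,12,\dots$, and for $\kappa=4$ the density is an elementary function. For $\kappa=2$, the height of the tip at an exponential time follows the GOE level spacing distribution. For all $\kappa$ we obtain the mean height and all its even negative moments, and we prove the conjectured boundary exponent $8/\kappa$ for the density of the argument.
\end{abstract}

\section{Introduction}

Schramm \cite{Sch} constructed the curves SLE$_\kappa$ by driving the Loewner equation with a Brownian motion of speed $\kappa$. They arise as scaling limits of planar lattice models: $\kappa=2$ corresponds to loop-erased random walk, $\kappa=8$ to the Peano curve of the uniform spanning tree \cite{LSW}, and $\kappa=4$ to level lines of the discrete Gaussian free field \cite{SS}. The construction parametrizes the curve $\gamma$ by half-plane capacity. By scaling, all one-time marginals of $\gamma$ are determined by the law of the single point $\gamma_1$.

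The geometry of the curve near its tip was investigated in \cite{VL,Zh16}. As for the position of the tip, Zhan \cite{Zh19} found the expected occupation measure of $\gamma$ up to a constant, and showed that the curve stopped at a capacity-typical point is an SLE$_\kappa(-8)$. Lyons, Margarint and Nejad \cite{LMN} studied the argument of the reverse flow along certain random times.

The work closest to ours is that of Butkovsky, Margarint and Yuan \cite{BMY}. Their main theorem says that $\gamma_1$ has a smooth density, and that it is the only probability density solving a certain hypoelliptic PDE. From the PDE they determined which even negative moments of $\Im\gamma_1$ are finite and evaluated the first two. They also conjectured that the density of $\arg\gamma_1$ vanishes like $\alpha^{8/\kappa}$ as $\alpha\searrow0$. As far as we know, the law of $\gamma_1$ itself has not been identified for any $\kappa>0$.

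Here we identify it for all $\kappa>0$. The answer is expressed through a classical object of random matrix theory, the limit of the smallest singular values in the Laguerre $\beta$-ensemble \cite{ES,RR}, with $\beta=4/\kappa$. When $\kappa/4$ is an integer, this infinite point process can be replaced by $\kappa/4$ points with an explicit joint density. In particular, the tip of SLE$_4$ has density
\[
\frac{y^2(x^2+y^2)}{\pi(4-y^2)^3}\exp\Bigl(-\frac{x^2+y^2}{2(4-y^2)}\Bigr),\qquad x\in\R,\ 0<y<2 .
\]
We also find the mean of $\Im\gamma_1$, relate SLE$_2$ to the eigenvalue spacings of the Gaussian orthogonal ensemble (GOE), and prove the conjecture of \cite{BMY} with the exact constant.

Our proofs do not use the PDE. When the reverse Loewner flow is parametrized by the logarithm of its height, the cotangent of its argument is a one-dimensional diffusion, and the capacity is a quadratic functional of this diffusion. Following the proof of Bougerol's identity in \cite{ADY}, we drive the diffusion by two Brownian motions, so that it is Gaussian conditionally on one of them. The key observation is that its conditional covariance is, up to a constant and a change of variables, the inverse of the stochastic Bessel operator of Ram\'irez and Rider \cite{RR}. We then diagonalise it with the help of the bidiagonal matrices of Dumitriu and Edelman \cite{DE}.

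Section~\ref{S:results} contains the statements. The proofs are in Section~\ref{S:proofs}, which has one subsection for each theorem.

\medskip
\noindent\textbf{Convention on constants.} We write $C$ for finite positive constants. They may depend on fixed parameters such as $\kappa$, and need not be the same at each occurrence.

\section{Main results}\label{S:results}

We start with notation. Fix $\kappa\in(0,\infty)$ and put
\[
\beta:=4/\kappa,\qquad \theta:=\beta/2 .
\]
Let $\HH$ be the open upper half-plane, $B$ a standard Brownian motion, and $g_t$ the solution of $\partial_tg_t(z)=2/(g_t(z)-\sqrt\kappa B_t)$, $g_0(z)=z$. The SLE$_\kappa$ curve is $\gamma_t=\lim_{u\searrow0}g_t^{-1}(\sqrt\kappa B_t+iu)$, see \cite{RS,LSW}. By \cite[Theorem~2.1]{BMY}, the point $\gamma_1=x+iy$ has a smooth density $\psi$ on $\HH$, and $\psi$ is the unique probability density satisfying
\begin{equation}\label{PDE}
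\frac\kappa2\partial^2_{xx}\psi+\partial_x\Bigl[\Bigl(\frac x2+\frac{2x}{x^2+y^2}\Bigr)\psi\Bigr]+\partial_y\Bigl[\Bigl(\frac y2-\frac{2y}{x^2+y^2}\Bigr)\psi\Bigr]=0 .
\end{equation}

For $d>0$, let $\chi(d)$ be the law on $(0,\infty)$ with density proportional to $s^{d-1}e^{-s^2/2}$. The \emph{Laguerre ensemble} $\LE_n(d)$ is the law of $0<s_1<\dots<s_n$ with density proportional to
\begin{equation}\label{LE}
\prod_{j=1}^n s_j^{d-1}e^{-s_j^2/2}\prod_{i<j}|s_i^2-s_j^2|^\beta .
\end{equation}
By \cite[Theorem~1]{RR}, the finite-dimensional distributions of $(\sqrt n s_j)_{j\ge1}$ converge, as $n\to\infty$, to those of a sequence $0<\sigma_1<\sigma_2<\cdots$. This is the \emph{hard edge process}, and we denote its law by $\HE(d)$. In the notation of \cite{RR}, $\sigma_j^2=\beta\Lambda_{j-1}(\beta,d/\beta-1)$. Almost surely $\sum_j\sigma_j^{-2}<\infty$, so for $\Re t\ge0$ and $c\in\R$ we may set
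\[
\zeta(t)^c:=\prod_{j\ge1}\bigl(1+t/\sigma_j^2\bigr)^c ,
\]
with the principal branch in each factor.

The following theorem is the main result of the paper.

\begin{theorem}\label{T:main}
Let $(\sigma_j)\sim\HE(1+8/\kappa)$, $\xi_j\sim N(0,1)$ and $\chi_j\sim\chi(\beta)$, $j\ge1$, be independent. Put
\begin{equation}\label{WS}
W:=\frac1{\sqrt\beta}\sum_{j\ge1}\frac{\chi_j\xi_j}{\sigma_j},\qquad
S:=1+\sum_{j\ge1}\frac{\xi_j^2}{\sigma_j^2},\qquad
Z:=\frac{2(W+i)}{\sqrt S}.
\end{equation}
Then
\begin{equation}\label{law}
\P(\gamma_1\in dz)=\frac{|z|^2}{4}\,\P(Z\in dz)\qquad\text{and}\qquad \Im\gamma_1\eqlaw\Im Z .
\end{equation}
Moreover, the solution $\psi$ of \eqref{PDE} is given at every point of $\HH$ by the absolutely convergent integral
\begin{equation}\label{density}
\psi(x,y)=\frac{x^2+y^2}{4\pi^2y^4}\int_{\R^2}e^{-i\lambda\frac xy+i\tau\frac{4-y^2}{2y^2}}\;
\E\Bigl[\zeta(i\tau)^{\frac{\beta-1}2}\,\zeta\bigl(i\tau+\lambda^2/\beta\bigr)^{-\frac\beta2}\Bigr]\,d\lambda\,d\tau .
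\end{equation}
\end{theorem}

For general $\kappa$ we do not claim that \eqref{density} reduces to classical special functions. For multiples of $4$, however, finitely many random variables suffice.

\begin{theorem}\label{T:finite}
Let $\kappa=4k$ with $k\in\N$. Let $(s_1,\dots,s_k)\sim\LE_k(1+8/\kappa)$, $\chi_1,\dots,\chi_k\sim\chi(\beta)$ and a uniform sign $\epsilon\in\{-1,1\}$ be independent. Then
\begin{equation}\label{finite}
(W,S)\eqlaw\biggl(\epsilon\Bigl(\sum_{j=1}^k\frac{\chi_j^2}{s_j^2}\Bigr)^{1/2},\ 1+\frac1k\sum_{j=1}^k\frac1{s_j^2}\biggr).
\end{equation}
In particular, for $\kappa=4$,
\begin{equation}\label{four}
\psi(x,y)=\frac{y^2(x^2+y^2)}{\pi(4-y^2)^3}\exp\Bigl(-\frac{x^2+y^2}{2(4-y^2)}\Bigr),\qquad x\in\R,\ 0<y<2 .
\end{equation}
\end{theorem}

Next we consider the height of the tip. Recall Gaudin's formula \cite{Gau}, see also \cite[Chapter~8]{For}. The limiting bulk spacing of the GOE, normalised to have mean one, exceeds $s$ with probability $-E_1'(s)$, where
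\begin{equation}\label{Gaudin}
E_1(s):=\det(I-Q)_{L^2(0,s/2)},\qquad Q(u,v):=\frac{\sin\pi(u-v)}{\pi(u-v)}+\frac{\sin\pi(u+v)}{\pi(u+v)} .
\end{equation}

\begin{theorem}\label{T:height}
Let $T$ be an exponential random variable of mean $1$, independent of $\gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\tilde\sigma_1$ is the smallest point of $\HE(1)$, then $\sqrt2\,\tilde\sigma_1$ has density
\[
y\mapsto\frac{\P(\Im\gamma_T>y)}{\E\Im\gamma_T},\qquad y>0 .
\]
\item The mean height of the tip is
\[
\E\Im\gamma_1=\sqrt{2\kappa}\;\frac{\Gamma(\frac12+\frac2\kappa)}{\Gamma(\frac2\kappa)} .
\]
\item For $\kappa=2$, the random variable $\frac2\pi\Im\gamma_T$ has the GOE spacing distribution.
\end{enumerate}
\end{theorem}

Our last theorem describes the law of the tip near the real line.

\begin{theorem}\label{T:boundary}
Let $c_\kappa:=\Gamma(1+\frac4\kappa)/\bigl(\sqrt\pi\,\Gamma(\frac12+\frac4\kappa)\bigr)$.
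\begin{enumerate}[label=\textup{(\roman*)}]
\item The argument of $\gamma_1$ has a continuous positive density $q$ on $(0,\pi)$, and
\[
\lim_{\alpha\searrow0}\alpha^{-8/\kappa}q(\alpha)=\Bigl(3+\frac\kappa4\Bigr)c_\kappa .
\]
\item As $y\searrow0$,
\[
\P(\Im\gamma_1<y)\sim\frac{c_\kappa\,\Gamma(\frac2\kappa)}{(\frac12+\frac4\kappa)\,\Gamma(\frac12+\frac6\kappa)}\Bigl(\frac{y^2}{2\kappa}\Bigr)^{\frac12+\frac4\kappa}.
\]
Hence, for real $p$, the moment $\E(\Im\gamma_1)^{-p}$ is finite exactly when $p<1+8/\kappa$.
\item For $n\in\N$ with $2n<1+8/\kappa$ we have $\E(\Im\gamma_1)^{-2n}=4^{-n}m_{0,n}$. Here $m_{0,0}=1$ and, for integers $j,l\ge0$ with $1\le j+l\le n$,
\begin{equation}\label{rec}
m_{j,l}=\frac{2j\bigl(4-\kappa(j-1)\bigr)m_{j-1,l}+4l\,m_{j+1,l-1}}{8j+4l-\kappa j(2j-1)},
\end{equation}
where terms with a negative index are omitted.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) of Theorem~\ref{T:boundary} proves the conjecture made in \cite[Section~2]{BMY}. It rules out the density proportional to $(\sin\alpha)^{8/\kappa-2}$ that had been proposed in \cite{LMN}. The recursion \eqref{rec} is solved by induction on $j+l$ and, for fixed $j+l$, on $l$. For $n=1,2$ it returns the two formulas of \cite[Theorem~2.2]{BMY}. The first new case is
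\[
\E(\Im\gamma_1)^{-6}=\frac{16\,(96-86\kappa+17\kappa^2)}{(16-\kappa)(12-\kappa)(8-\kappa)(8-3\kappa)(8-5\kappa)},\qquad\kappa<8/5 .
\]
\end{remark}

\begin{remark}
By scaling, Theorem~\ref{T:height}(iii) says that for $\kappa=2$
\[
-E_1'(s)=\E\exp\Bigl(-\frac{\pi^2s^2}{4(\Im\gamma_1)^2}\Bigr).
\]
Thus the GOE spacing law is a scale mixture of Rayleigh laws, and the mixing variable is the height of the SLE$_2$ tip. Replacing this height by its mean $\sqrt\pi$ gives Wigner's surmise $e^{-\pi s^2/4}$.
\end{remark}

All four theorems rest on the following reduction to a one-dimensional diffusion. Its first assertion is close to Zhan's decomposition \cite{Zh19}, in which $S^*/4$ corresponds to the lifetime of an SLE$_\kappa(-8)$ aimed at $U_0+i$. We give a direct proof.

\begin{lemma}\label{L:main}
Let $(U_r)_{r\in\R}$ be the stationary diffusion with generator $\frac\kappa8(1+w^2)\partial^2_{ww}-w\partial_w$. Then $S^*:=1+\int_{-\infty}^0e^rU_r^2\,dr$ is a.s.\ finite, and \eqref{law} holds with $Z^*:=2(U_0+i)/\sqrt{S^*}$ in place of $Z$.
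\end{lemma}

\section{Proofs}\label{S:proofs}

\subsection{Proofs of Lemma~\ref{L:main} and Theorem~\ref{T:main}}

We first construct the diffusion, in the manner of \cite{ADY}. Let $B^1,B^2$ be independent two-sided standard Brownian motions. For $d>0$ and $w\in\R$ put
\begin{equation}\label{EF}
\cE_r:=\exp\Bigl(\frac{B^1_r}{\sqrt\beta}-\frac{d}{2\beta}\,r\Bigr),\ \ r\in\R;\qquad
F^w_r:=\cE_r\Bigl(w+\frac1{\sqrt\beta}\int_0^r\cE_\rho^{-1}\,dB^2_\rho\Bigr),\ \ r\ge0 .
\end{equation}
It\^o's formula gives $dF^w_r=-\frac{d-1}{2\beta}F_r^w\,dr+\beta^{-1/2}(F^w_r\,dB^1_r+dB^2_r)$. So $F^w$ is the diffusion started at $w$ with generator
\[
L_d:=\frac1{2\beta}\bigl((1+w^2)\partial^2_{ww}-(d-1)w\,\partial_w\bigr).
\]
Write $V^w_r:=1+(F^w_r)^2$. The drift and the diffusion coefficient of $\log V^w$ are bounded uniformly in $w$. Therefore
\begin{equation}\label{supV}
\sup_{w\in\R}\E\sup_{r\in[0,1]}(V^w_r/V^w_0)^p<\infty\qquad\text{for every }p\in\R .
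\end{equation}

Unless stated otherwise, we take $d=1+2\beta$, so that $L_d$ is the generator in Lemma~\ref{L:main}. Its normalised speed measure has density
\begin{equation}\label{student}
\varrho(w):=c_\kappa(1+w^2)^{-1-\beta}.
\end{equation}
As for any positive recurrent one-dimensional diffusion, this is the unique invariant law, and the stationary process is reversible. We realise the stationary process as
\begin{equation}\label{U}
U_r=\frac1{\sqrt\beta}\int_{-\infty}^r\frac{\cE_r}{\cE_\rho}\,dB^2_\rho ,
\end{equation}
which is a Wiener integral conditionally on $B^1$. Indeed, the right-hand side is stationary, depends only on the increments of $(B^1,B^2)$ before time $r$, and satisfies
\begin{equation}\label{couple}
U_r=U_0\cE_r+F^0_r=F_r^{U_0},\qquad r\ge0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:main}]
By \eqref{supV}, \eqref{student} and stationarity, $\E\sup_{r\in[n,n+1]}|U_r|$ is finite and does not depend on $n$. Hence $\E\sqrt{S^*}<\infty$.

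Let $X_t+iY_t$ be the centred reverse Loewner flow started at $i$, that is,
\[
dX_t=-\frac{2X_t}{X_t^2+Y_t^2}\,dt-\sqrt\kappa\,d\widetilde B_t,\qquad dY_t=\frac{2Y_t}{X_t^2+Y_t^2}\,dt,\qquad (X_0,Y_0)=(0,1),
\]
where $\widetilde B$ is a Brownian motion. By \cite[Lemma~2.5]{BMY},
\begin{equation}\label{conv}
(X_t+iY_t)/\sqrt t\to\gamma_1\quad\text{in law as }t\to\infty .
\end{equation}
Put $r(t):=\log Y_t^2$, so that $r'(t)=4/(X_t^2+Y_t^2)$. Let $t(r)$ be the inverse function and $F_r:=X_{t(r)}/Y_{t(r)}$. Since $d(X_t/Y_t)=-(X_t/Y_t)r'(t)\,dt-\sqrt\kappa\,Y_t^{-1}d\widetilde B_t$, there is a Brownian motion $B'$ such that for $r<r(\infty)$
\[
dF_r=-F_r\,dr+\tfrac12\sqrt{\kappa(1+F_r^2)}\,dB'_r,\qquad t(r)=\frac14\int_0^re^\rho(1+F_\rho^2)\,d\rho .
\]
This SDE has Lipschitz coefficients. If $r(\infty)$ were finite, then $F$, and hence $t(\cdot)$, would be bounded on $[0,r(\infty))$, which is impossible. So $r(\infty)=\infty$, and $F$ has the law of $F^0$.

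Set $S_r:=4e^{-r}t(r)$ and $Z_r:=2(F_r+i)/\sqrt{S_r}$. Then
\begin{equation}\label{clock}
Z_r=\frac{X_{t(r)}+iY_{t(r)}}{\sqrt{t(r)}},\qquad \log t(r)=r-2\log\Im Z_r,\qquad \frac{t'(r)}{t(r)}=\frac{|Z_r|^2}4 .
\end{equation}
We claim that $Z_r\to Z^*$ in law as $r\to\infty$. To see this we may take $F=F^0$. By \eqref{couple}, almost surely $U_r-F_r=U_0\cE_r\to0$ and
\[
\int_{-\infty}^re^{\rho-r}\bigl(U_\rho-F_\rho\mathbf 1_{\rho\ge0}\bigr)^2d\rho=e^{-r}(S^*-1)+U_0^2\int_0^re^{\rho-r}\cE_\rho^2\,d\rho\to0 .
\]
Now $S_r=1-e^{-r}+\int_0^re^{\rho-r}F_\rho^2\,d\rho$, while $(U_r,1+\int_{-\infty}^re^{\rho-r}U_\rho^2\,d\rho)$ has the law of $(U_0,S^*)$ for every $r$. The claim follows.

For $y>0$ and $r=\log(y^2t)>0$ we have $\{Y_t>y\sqrt t\}=\{t(r)<t\}=\{\Im Z_r>y\}$. Letting $t\to\infty$ and using \eqref{conv}, we get $\Im\gamma_1\eqlaw\Im Z^*$. In particular, $\gamma_1\in\HH$ a.s.

Finally, let $f\colon\HH\to\R$ and $g\colon\R\to\R$ be continuous and compactly supported, with $\int g=1$. By \eqref{clock}, the substitution $t=t(N+\rho)$ gives
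\[
\int_0^\infty\E f\Bigl(\frac{X_t+iY_t}{\sqrt t}\Bigr)g(\log t-N)\,\frac{dt}t=\int_{-N}^\infty\E\,\Phi(Z_{N+\rho},\rho)\,d\rho ,
\]
where $\Phi(z,\rho):=\frac14|z|^2f(z)g(\rho-2\log\Im z)$. Let $N\to\infty$. The left-hand side tends to $\E f(\gamma_1)$ by \eqref{conv}. The function $\Phi$ is continuous and has compact support in $\HH\times\R$, so the right-hand side tends to $\int_\R\E\,\Phi(Z^*,\rho)\,d\rho=\frac14\E[|Z^*|^2f(Z^*)]$.
\end{proof}

It remains to find the law of $(U_0,S^*)$. The process $B^3_v:=\int_{-\infty}^{\log v}e^{\rho/2}dB^2_\rho$, $v\in(0,1]$, is a standard Brownian motion independent of $B^1$. Introduce the kernel
\begin{equation}\label{K}
K(u,v):=\frac1{\sqrt{\beta v}}\,\frac{\cE_{\log u}}{\cE_{\log v}}\,\mathbf 1_{v<u},\qquad u,v\in(0,1].
\end{equation}
We use the same letter for a kernel and for the corresponding operator on $L^2[0,1]$. By \eqref{U},
\begin{equation}\label{USK}
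U_0=\int_0^1K(1,v)\,dB^3_v,\qquad S^*=1+\int_0^1\Bigl(\int_0^1K(u,v)\,dB_v^3\Bigr)^2du .
\end{equation}
Up to the factor $\beta^{-1/2}$, the kernel $K$ is the one that appears in \cite[Section~2]{RR}. We recall its discrete counterpart.

Let $d>0$ be arbitrary. Take independent $a_i\sim\chi(d+(i-1)\beta)$ and $b_i\sim\chi(i\beta)$, $i\ge1$. Let $A_n$ be the $n\times n$ matrix with $(A_n)_{ii}=a_i$, $(A_n)_{i+1,i}=-b_i$ and all other entries zero. Its inverse is lower triangular, with
\begin{equation}\label{inverse}
(A_n^{-1})_{ij}=\frac1{a_j}\prod_{l=j}^{i-1}\frac{b_l}{a_{l+1}},\qquad j\le i .
\end{equation}
Let $s_1^2<\dots<s_n^2$ be the eigenvalues of $A_n^TA_n$. Let $\omega_j\ge0$ be the last coordinate of the $j$-th unit eigenvector, its sign being chosen accordingly. After reversing the order of the coordinates, \cite[Theorem~3.4]{DE} states that
\begin{equation}\label{DE}
(s_j)\sim\LE_n(d),\qquad(\omega_j)\eqlaw\frac{(\chi_1,\dots,\chi_n)}{(\chi_1^2+\dots+\chi_n^2)^{1/2}},\qquad (s_j)\text{ and }(\omega_j)\text{ are independent},
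\end{equation}
where the $\chi_j$ are independent with law $\chi(\beta)$. Put $K_n(u,v):=\sqrt n\,(A_n^{-1})_{\lceil nu\rceil,\lceil nv\rceil}$.

The next lemma and its method of proof are from \cite[Section~2]{RR}. We include the argument because we also need the boundary row $u=1$.

\begin{lemma}\label{L:RR}
For every $d>0$, the pair $(K_n,K_n(1,\cdot))$ converges in law to $(K,K(1,\cdot))$ in $L^2([0,1]^2)\times L^2[0,1]$. The singular values of $K$ are $(1/\sigma_j)_{j\ge1}$ with $(\sigma_j)\sim\HE(d)$, and
\begin{equation}\label{ell2}
c^n:=\Bigl(\frac1{\sqrt ns_1},\dots,\frac1{\sqrt ns_n},0,0,\dots\Bigr)\to\Bigl(\frac1{\sigma_j}\Bigr)_{j\ge1}\quad\text{in law in }\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_i:=\sum_{l<i}\log(b_l/a_{l+1})$. For $i=\lceil nu\rceil\ge j=\lceil nv\rceil$ we have $K_n(u,v)=\sqrt n\,a_j^{-1}e^{\ell_i-\ell_j}$. The summands in $\ell_i$ are independent. The logarithm of a $\chi(m)$ variable has moment generating function $p\mapsto2^{p/2}\Gamma(\frac{m+p}2)/\Gamma(\frac m2)$. Hence the $l$-th summand has mean $-d/(2\beta l)+O(l^{-2})$, variance $1/(\beta l)+O(l^{-2})$, and fourth central moment $O(l^{-2})$.

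Fix $\eps>0$. By the functional central limit theorem, $(\ell_{\lceil nu\rceil}-\ell_n)_{u\in[\eps,1]}$ converges in law to $(\log\cE_{\log u})_{u\in[\eps,1]}$. Also, $a_j^2/(\beta j)\to1$ a.s.\ by the Borel--Cantelli lemma. This proves the first assertion with all kernels multiplied by $\mathbf 1_{v>\eps}$.

To remove the cutoff, put $c:=\min(\frac d{2\beta},\frac14)$ and $M_j:=\ell_j-\E\ell_j$. By Kolmogorov's inequality, for $m\in\N$ and $x>0$,
\[
\P\Bigl(\max_{j\le n:\,\log(n/j)\le2^m}|M_n-M_j|>x+c\,2^{m-3}\Bigr)\le\frac{C2^m}{(x+c\,2^{m-3})^2}.
\]
The sum of these bounds over $m$ tends to $0$ as $x\to\infty$. Therefore the random variables $\max_{j\le n}\bigl(|M_n-M_j|-\frac c4\log\frac nj\bigr)$, $n\in\N$, are tight. Moreover, $\E(\ell_i-\ell_j)\le C-c\log(i/j)$ for $j\le i$, and $\sup_jj/a_j^2<\infty$ a.s. So there is a tight sequence of random variables $\Theta_n$ such that
\[
K_n(u,v)^2\le\Theta_n\,\frac nj\Bigl(\frac ji\Bigr)^{2c}\Bigl(\frac nj\Bigr)^{c}\le\Theta_n\,v^{c-1}u^{-2c},\qquad u,v\in(0,1].
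\]
Since $B^1_r/r\to0$ as $r\to-\infty$, the kernel $K$ obeys the same bound with an a.s.\ finite random constant. The function $v^{c-1}u^{-2c}$ is integrable both on the unit square and on the line $u=1$. Thus the contribution of $\{v\le\eps\}$ tends to $0$ in probability as $\eps\to0$, uniformly in $n$. This proves the first assertion.

The operator $K$ is Hilbert--Schmidt, and it is injective by \eqref{K}. So it has infinitely many positive singular values. The singular values of $K_n$ form the sequence $c^n$. By Mirsky's inequality \cite{Mir}, the map from an operator to its ordered singular values is $1$-Lipschitz from the Hilbert--Schmidt norm to $\ell^2$. The remaining assertions now follow from \eqref{DE} and the definition of $\HE(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $d=1+2\beta$. Both series in \eqref{WS} converge a.s., because $\sum_j\sigma_j^{-2}<\infty$. In view of Lemma~\ref{L:main}, to prove \eqref{law} it suffices to show that
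\begin{equation}\label{key}
(U_0,S^*)\eqlaw(W,S).
\end{equation}
Take $A_n$ independent of $B^3$, and define $w^n\in\R^n$ by $w^n_i:=\int_0^1K_n(i/n,v)\,dB^3_v$. We compute the limit in law of $(w^n_n,1+|w^n|^2/n)$ in two ways.

First, the map $(h_1,h_2)\mapsto\bigl(\int_0^1h_1(\cdot,v)\,dB^3_v,\int_0^1h_2\,dB^3\bigr)$ is an isometry from $L^2([0,1]^2)\times L^2[0,1]$ into the square integrable random elements of $L^2[0,1]\times\R$. So the law of the image depends continuously on $(h_1,h_2)$. By Lemma~\ref{L:RR} and \eqref{USK}, the limit is $(U_0,S^*)$.

Second, conditionally on $A_n$, the vector $w^n$ is centred Gaussian with covariance $(A_n^TA_n)^{-1}$. Expanding it in the eigenbasis and using \eqref{DE}, we get
\[
\Bigl(w^n_n,\frac{|w^n|^2}n\Bigr)\eqlaw\biggl(\Bigl(\frac1n\sum_{j\le n}\chi_j^2\Bigr)^{-1/2}\sum_jc^n_j\chi_j\xi_j,\ \sum_j(c^n_j\xi_j)^2\biggr),
\]
with $c^n$, $(\chi_j)$, $(\xi_j)$ independent. Here $n^{-1}\sum_{j\le n}\chi_j^2\to\beta$ a.s. The map $c\mapsto\bigl(\sum_jc_j\chi_j\xi_j,(c_j\xi_j)_j\bigr)$ is linear and bounded from $\ell^2$ into the square integrable random elements of $\R\times\ell^2$. By \eqref{ell2}, the limit is therefore $(W,S)$. This proves \eqref{key}.

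We turn to \eqref{density}. For $\lambda\in\R$ and $\Re t\ge0$ put
\[
\varphi(\lambda,t):=\E\exp\bigl(i\lambda W-\tfrac t2(S-1)\bigr),\qquad t':=t+\lambda^2/\beta .
\]
Conditionally on $(\sigma_j)$, the expectation factorises over $j$. Averaging first over $\xi_j$ and then over $\chi_j$, we find that the $j$-th factor equals
\begin{equation}\label{factor}
\Bigl(1+\frac t{\sigma_j^2}\Bigr)^{-\frac12}\Bigl(1+\frac{\lambda^2}{\beta(\sigma_j^2+t)}\Bigr)^{-\frac\beta2}
=\Bigl(1+\frac t{\sigma_j^2}\Bigr)^{\frac{\beta-1}2}\Bigl(1+\frac{t'}{\sigma_j^2}\Bigr)^{-\frac\beta2}.
\end{equation}
Consequently,
\begin{equation}\label{phi}
\varphi(\lambda,t)=\E\bigl[\zeta(t)^{\frac{\beta-1}2}\zeta(t')^{-\frac\beta2}\bigr].
\end{equation}
Let $\delta:=\frac12\min(\beta,1)$. Since $1\le|1+t/\sigma_j^2|\le|1+t'/\sigma_j^2|$, the modulus of \eqref{factor} is at most $|1+t'/\sigma_j^2|^{-\delta}\le\min(1,\sigma_j^2/|t'|)^\delta$. Thus for every $m\in\N$
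\begin{equation}\label{decay}
|\varphi(\lambda,t)|\le|t'|^{-\delta m}\,\E\sigma_m^{2\delta m}.
\end{equation}
To see that the right-hand side is finite, compress $K$ to $L^2[\frac12,1]$. The result is the deterministic injective operator $f\mapsto\int_{1/2}^{\cdot}f$, multiplied on the left by $\cE_{\log u}$ and on the right by $(\beta v)^{-1/2}\cE_{\log v}^{-1}$. Compression does not increase singular values. Hence $\sigma_m\le C\exp(2\beta^{-1/2}\sup_{[-1,0]}|B^1|)$ with $C$ depending on $m$, and $\sigma_m$ has all positive moments.

By \eqref{decay} with $m$ large, $(\lambda,\tau)\mapsto\varphi(\lambda,i\tau)$ is integrable on $\R^2$. So $(W,S)$ has the continuous density
\[
f(w,s)=\frac1{8\pi^2}\int_{\R^2}e^{-i\lambda w+i\tau(s-1)/2}\varphi(\lambda,i\tau)\,d\lambda\,d\tau .
\]
The map $(x,y)\mapsto(x/y,4/y^2)$ has Jacobian of modulus $8/y^4$. Hence \eqref{law} gives $\psi(x,y)=2(x^2+y^2)y^{-4}f(x/y,4/y^2)$ almost everywhere, and then everywhere by continuity. Together with \eqref{phi}, this is \eqref{density}.
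\end{proof}

\subsection{Proof of Theorem~\ref{T:finite}}

If $\beta=1/k$, then the expression under the expectation in \eqref{phi} is a product of $k$ factors $\zeta(\cdot)^{-\beta/2}$. For finite ensembles, averages of this kind are known to be dual to $k$-dimensional integrals, see \cite[Section~3.4]{ForD}. We prove the hard edge statement that we need directly, by a Feynman--Kac argument.

Let $d=1+2\beta$ and $\mu:=d/2$. Let $R_i$ be the squared norm of the $i$-th row of $A_n^{-1}$. By \eqref{inverse}, it does not depend on $n\ge i$, and
\begin{equation}\label{R}
R_1=a_1^{-2},\qquad R_{i+1}=(1+b_i^2R_i)/a_{i+1}^2 .
\end{equation}
For $v,\eta\ge0$ define
\[
G_n(v,\eta):=\E\exp\bigl(-2vR_n-2\eta(R_1+\dots+R_n)\bigr).
\]
This function is continuous on $[0,\infty)^2$. For each $\eta_0>0$ it is smooth on $\{v\ge0,\eta\ge\eta_0\}$, with bounded derivatives of all orders. It satisfies an equation of the type known for hypergeometric functions of matrix argument \cite{Mui}. Below, the subscripts $v,\eta,\rho,x$ denote partial derivatives.

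\begin{lemma}\label{L:G}
For every $n\in\N$, the function $G=G_n$ satisfies
\begin{equation}\label{Geq}
v(v+\eta)G_{vv}+\bigl((1-\mu)v+n\theta\eta\bigr)G_v-\theta\eta\,G_\eta=vG,\qquad v\ge0,\ \eta>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a gamma variable with shape $c>0$ and unit scale. Integration by parts gives
\begin{equation}\label{stein}
\E[gf(g)]=\E[cf(g)+gf'(g)]
\end{equation}
for every $f\in C^1(0,\infty)$ such that $|f(u)|+u|f'(u)|$ is bounded by a polynomial in $u$. We write $D$ for the Euler operator in the first argument of a function, so that $DG=vG_v$. With $\nu:=n\theta$, equation \eqref{Geq} reads
\begin{equation}\label{Geq2}
D(D-\mu)G+\eta(vG_{vv}+\nu G_v)-\theta\eta G_\eta=vG .
\end{equation}

We argue by induction. Suppose that \eqref{Geq2} holds for $G=G_n$. The variable $g:=b_n^2/2$ is gamma with shape $\nu$. Put $J(\rho,\eta):=\E G(\rho g,\eta)$. Apply \eqref{stein} to $G(\rho\,\cdot,\eta)$ and to $G_v(\rho\,\cdot,\eta)$. With $v=\rho g$, this gives
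\[
\E[vG]=\rho(D+\nu)J,\qquad\E[vG_{vv}+\nu G_v]=J_\rho .
\]
Averaging \eqref{Geq2}, we obtain
\begin{equation}\label{Jeq}
D(D-\mu)J+\eta J_\rho-\theta\eta J_\eta=\rho(D+\nu)J .
\end{equation}
For $n=0$ we set $J:=1$ and $\nu:=0$. Then \eqref{Jeq} holds trivially, so the rest of the argument also covers the base case.

By \eqref{Jeq}, the function $H:=e^{-\rho}J$ satisfies
\begin{equation}\label{Heq}
D(D-\mu)H+\rho(D+1-\mu-\nu)H+\eta(H_\rho+H)-\theta\eta H_\eta=0 .
\end{equation}
The variable $g':=a_{n+1}^2/2$ is gamma with shape $\mu+\nu$. Put $\Phi(x,\eta):=\E H(x/g',\eta)$ for $x>0$. By \eqref{R},
\[
G_{n+1}(v,\eta)=\Phi(v+\eta,\eta).
\]
Apply \eqref{stein} to $\rho H$ and to $DH$, viewed as functions of $g'$ through $\rho=x/g'$. This is allowed because $H$ and its derivatives decay exponentially in $\rho$. We get
\[
\E[\rho(D+1-\mu-\nu)H]=-x\Phi,\qquad x\,\E H_\rho=(\mu+\nu-D)D\Phi .
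\]
Averaging \eqref{Heq} now yields
\[
(x-\eta)\bigl(x\Phi_{xx}+(1-\mu)\Phi_x\bigr)+\nu\eta\Phi_x-\theta\eta\Phi_\eta=(x-\eta)\Phi .
\]
At $x=v+\eta$ we have $\Phi_x=\partial_vG_{n+1}$ and $\Phi_\eta=(\partial_\eta-\partial_v)G_{n+1}$. So this is \eqref{Geq} for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Fix $\lambda\in\R$ and $t>0$. We first express $\varphi(\lambda,t)$ through the transpose of $K$. Let $B^4$ be a Brownian motion independent of $(B^1,B^3)$, and consider
\[
\E\exp\Bigl(i\lambda\int_0^1K(1,v)\,dB^3_v+i\sqrt t\int_0^1\!\!\int_0^1K(u,v)\,dB^3_v\,dB^4_u\Bigr).
\]
Conditionally on $B^1$, the kernel is deterministic and square integrable, so the two integrations can be interchanged. Averaging first over $B^4$ gives $\varphi(\lambda,t)$, by \eqref{USK} and \eqref{key}. Averaging first over $B^3$ instead, we find
\begin{equation}\label{transpose}
\varphi(\lambda,t)=\E\exp\Bigl(-\frac12\int_0^1\Bigl(\lambda K(1,v)+\sqrt t\int_0^1K(u,v)\,dB^4_u\Bigr)^2dv\Bigr).
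\end{equation}
For $r\ge0$ put
\[
\widehat\cE_r:=\frac{e^{r/2}}{\cE_{-r}}=\exp\Bigl(-\frac{B^1_{-r}}{\sqrt\beta}-\frac{1+\beta}{2\beta}\,r\Bigr),\qquad\widehat B_r:=\int_{e^{-r}}^1\frac{dB^4_u}{\sqrt u}.
\]
Then $\widehat B$ is a standard Brownian motion independent of $B^1$. At $v=e^{-r}$, the inner bracket in \eqref{transpose} equals $\sqrt t\,\widehat F_r$, where
\[
\widehat F_r:=\widehat\cE_r\Bigl(\frac\lambda{\sqrt{\beta t}}+\frac1{\sqrt\beta}\int_0^r\widehat\cE_\rho^{-1}\,d\widehat B_\rho\Bigr).
\]
Comparing with \eqref{EF}, we see that $\widehat F$ is a diffusion with generator $L_{1+\beta}$. Set $\eta(r):=\beta te^{-r}/4$ and $v(r):=\eta(r)\widehat F_r^2$. Then \eqref{transpose} becomes
\[
\varphi(\lambda,t)=\E\exp\Bigl(-\frac1\theta\int_0^\infty v(r)\,dr\Bigr).
\]
By It\^o's formula, the pair $(v,\eta)$ has generator
\[
\frac1\theta\Bigl(v(v+\eta)\partial^2_{vv}+\bigl((1-\mu)v+\tfrac12\eta\bigr)\partial_v-\theta\eta\,\partial_\eta\Bigr).
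\]

Now we use the assumption $\kappa=4k$, which means that $k\theta=\frac12$. By Lemma~\ref{L:G},
\[
G_k(v(r),\eta(r))\exp\Bigl(-\frac1\theta\int_0^rv(\rho)\,d\rho\Bigr),\qquad r\ge0,
\]
is a bounded martingale. Since $L_{1+\beta}\sqrt{1+w^2}\le1/(2\beta)$, we have $\E|\widehat F_r|\le C(1+r)$. Hence $(v(r),\eta(r))\to(0,0)$ in probability as $r\to\infty$. As $G_k(0,0)=1$, we conclude that
\[
\varphi(\lambda,t)=G_k\Bigl(\frac{\lambda^2}4,\frac{t}{4k}\Bigr)=\E\exp\Bigl(-\frac{\lambda^2}2R_k-\frac t{2k}\sum_{i=1}^kR_i\Bigr).
\]
By uniqueness of the Fourier--Laplace transform, $(W,S)\eqlaw(\xi\sqrt{R_k},1+k^{-1}\sum_{i\le k}R_i)$, where $\xi\sim N(0,1)$ is independent of $A_k$.

The $R_i$ are the diagonal entries of $(A_k^TA_k)^{-1}$. Therefore $\sum_{i\le k}R_i=\sum_js_j^{-2}$ and $R_k=\sum_j\omega_j^2s_j^{-2}$. The length of the vector $(\chi_1,\dots,\chi_k)$ is independent of its direction and has law $\chi(k\beta)=\chi(1)$, which is the law of $|\xi|$. So \eqref{DE} gives $|\xi|(\omega_j)\eqlaw(\chi_j)$, and \eqref{finite} follows.

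For $k=1$ we obtain $Z\eqlaw2(\xi+is)/\sqrt{1+s^2}$ with $s\sim\chi(3)$. If $\Im Z=y$, then $s=y/\sqrt{4-y^2}$. So $\Im Z$ has density
\[
4\sqrt{2/\pi}\;y^2(4-y^2)^{-5/2}\exp\Bigl(-\frac{y^2}{2(4-y^2)}\Bigr),\qquad0<y<2,
\]
and the conditional law of $\Re Z$ given $\Im Z=y$ is $N(0,4-y^2)$. Multiplying the joint density by $(x^2+y^2)/4$ gives \eqref{four}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:height}}

We use the classical device of shifting the Laguerre ensemble by its smallest eigenvalue, as in \cite{Ede}. The shift turns the parameter $1$ into the parameter $1+2\beta$ of Theorem~\ref{T:main}. Let $\cN_n(d)$ be the integral of \eqref{LE} over $(0,\infty)^n$. By the Laguerre form of the Selberg integral \cite[Chapter~4]{For},
\begin{equation}\label{selberg}
\cN_n(d)=2^{n(d/2-1)+\theta n(n-1)}\prod_{j=0}^{n-1}\frac{\Gamma(\frac d2+j\theta)\,\Gamma(1+(j+1)\theta)}{\Gamma(1+\theta)} .
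\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:height}(i)]
By scaling, $\gamma_T\eqlaw\sqrt T\gamma_1$. Hence \eqref{law} and \eqref{phi} give, for $x>0$,
\[
\Psi(x):=\P(\Im\gamma_T>\sqrt2\,x)=\E e^{-x^2S/2}=e^{-x^2/2}\,\E\prod_{j\ge1}(1+x^2/\sigma_j^2)^{-1/2},
\]
where $(\sigma_j)\sim\HE(1+2\beta)$. On the other hand, the smallest point $\tilde s_1$ of $\LE_{n+1}(1)$ has density
\[
s\mapsto\frac{(n+1)e^{-s^2/2}}{\cN_{n+1}(1)}\int_{(s,\infty)^n}\prod_{j=1}^n(u_j^2-s^2)^\beta e^{-u_j^2/2}\prod_{i<j}|u_i^2-u_j^2|^\beta\,du .
\]
Substitute $u_j^2=s^2+s_j^2$, so that $du_j=(1+s^2/s_j^2)^{-1/2}ds_j$. It follows that $\sqrt n\,\tilde s_1$ has density $C_n\Psi_n$, where
\[
C_n:=\frac{(n+1)\,\cN_n(1+2\beta)}{\sqrt n\,\cN_{n+1}(1)},\qquad
\Psi_n(x):=e^{-\frac{n+1}{2n}x^2}\,\E\prod_{j=1}^n\Bigl(1+\frac{x^2}{ns_j^2}\Bigr)^{-1/2}
\]
and $(s_j)\sim\LE_n(1+2\beta)$. The function $c\mapsto\prod_j(1+x^2c_j^2)^{-1/2}$ is bounded and continuous on $\ell^2$, so $\Psi_n\to\Psi$ pointwise by \eqref{ell2}. Since $\Psi_n(x)\le e^{-x^2/2}$, the convergence also holds in $L^1(0,\infty)$. Therefore
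\begin{equation}\label{Cn}
C_n\to\Bigl(\int_0^\infty\Psi\Bigr)^{-1}=\frac{\sqrt2}{\E\Im\gamma_T},
\end{equation}
and $\tilde\sigma_1$ has density $\sqrt2\,\Psi/\E\Im\gamma_T$. This is equivalent to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:height}(ii)]
Since $(1+2\beta)/2=\frac12+2\theta$, the ratio of the products in \eqref{selberg} telescopes:
\[
C_n=\frac{\sqrt2\,(n+1)}{\sqrt n}\cdot\frac{\Gamma(1+\theta)}{\sqrt\pi\,\Gamma(\frac12+\theta)}\cdot\frac{\Gamma(\frac12+(n+1)\theta)}{\Gamma(1+(n+1)\theta)}\longrightarrow\frac{\sqrt2\,\Gamma(1+\theta)}{\sqrt{\pi\theta}\,\Gamma(\frac12+\theta)} .
\]
Compare this with \eqref{Cn} and use $\E\Im\gamma_T=\frac{\sqrt\pi}2\E\Im\gamma_1$. We get $\E\Im\gamma_1=2\sqrt\theta\,\Gamma(\frac12+\theta)/\Gamma(1+\theta)$, which is the stated formula because $\theta=2/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:height}(iii)]
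Here $\beta=2$. Let $h_0,h_1,\dots$ be the Hermite functions, orthonormal in $L^2(\R)$, with $h_j(s)e^{s^2/4}$ a polynomial of degree $j$. Put $H_N(s,s'):=\sum_{j<N}h_j(s)h_j(s')$. The density of $\LE_n(1)$ is proportional to the square of $\det(h_{2i-2}(s_j))_{i,j\le n}$, and the functions $\sqrt2\,h_{2i}$ are orthonormal on $(0,\infty)$. So $\LE_n(1)$ is a determinantal process with kernel
\[
2\sum_{i<n}h_{2i}(s)h_{2i}(s')=H_{2n}(s,s')+H_{2n}(s,-s').
\]
By \cite[Lemma~3.5.1]{AGZ}, $N^{-1/2}H_N(x/\sqrt N,x'/\sqrt N)\to\frac{\sin(x-x')}{\pi(x-x')}$ uniformly on bounded sets. Hence the kernel of the rescaled points $\sqrt{2n}\,s_j/\pi$ converges uniformly on bounded sets to the kernel $Q$ in \eqref{Gaudin}. The Fredholm determinants then converge as well, and
\[
\P\bigl(\sqrt2\,\tilde\sigma_1/\pi>s/2\bigr)=E_1(s),\qquad s>0 .
\]
By part (ii), $\E\Im\gamma_T=\pi/2$. Differentiating in $s$ and using part (i), we obtain $-E_1'(s)=\P(\Im\gamma_T>\pi s/2)$.
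\end{proof}

\subsection{Proof of Theorem~\ref{T:boundary}}

Let $d=1+2\beta$ and $p_0:=\frac12+\beta$. Write $\|\cdot\|$ for the norm of $L^2([0,\infty),e^{-r}dr)$. By \eqref{key} and the reversibility of $U$, the variable $W$ has density $\varrho$, and the conditional law of $S$ given $W=w$ is the law of
\begin{equation}\label{Sw}
S^w:=\int_0^\infty e^{-r}V^w_r\,dr=1+\|w\cE+F^0\|^2 .
\end{equation}
We need the behaviour of $S^w$ for large $|w|$.

\begin{lemma}\label{L:Sw}
There is $p\in(p_0,1+\beta)$ such that
\begin{equation}\label{Sbounds}
\sup_{w\in\R}\E\Bigl(\frac{S^w}{1+w^2}\Bigr)^{-2}<\infty,\qquad\sup_{w\in\R}\E\Bigl(\frac{S^w}{1+w^2}\Bigr)^{p}<\infty .
\end{equation}
Almost surely, $S^w$ is continuous in $w$, and $S^w/w^2\to\Delta:=\|\cE\|^2$ as $|w|\to\infty$. The variable $\sqrt{\beta/\Delta}$ has law $\chi(1+3\beta)$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{supV}, since $S^w\ge e^{-1}\inf_{[0,1]}V^w$. For the second one, let $V=1+w^2$. For every real $p$,
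\begin{equation}\label{LV}
4L_dV^p=p\bigl(\kappa(2p-1)-8\bigr)V^p+2p\bigl(4-\kappa(p-1)\bigr)V^{p-1}.
\end{equation}
The first coefficient vanishes at $p=p_0$. So we can choose $p\in(p_0,1+\beta)$ with $L_dV^p\le\frac p2V^p+C$. By It\^o's formula, localisation and Gr\"onwall's inequality, $\E(V_r^w)^p\le Ce^{pr/2}(1+w^2)^p$. Put $M_n:=\sup_{[n,n+1]}V^w$. The Markov property and \eqref{supV} give $\E M_n^p\le Ce^{pn/2}(1+w^2)^p$. Since $S^w\le\sum_{n\ge0}e^{-n}M_n\le C\sup_ne^{-3n/4}M_n$, we get
\[
\E(S^w)^p\le C\sum_{n\ge0}e^{-3pn/4}\,\E M_n^p\le C(1+w^2)^p .
\]

In particular, $\|F^0\|$ and $\|\cE\|$ are a.s.\ finite, so the continuity and the limit follow from \eqref{Sw}. By Brownian scaling, $\Delta\eqlaw\beta\int_0^\infty e^{2B_t-(1+3\beta)t}dt$. Dufresne's identity \cite{Duf} states that $\bigl(\int_0^\infty e^{2B_t-mt}dt\bigr)^{-1/2}\sim\chi(m)$ for every $m>0$. This gives the last assertion.
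\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:boundary}(i)]
We have $\cot\arg Z=W$ and $|Z|^2/4=(1+W^2)/S$. So by \eqref{law}, the variable $\cot\arg\gamma_1$ has density $h\varrho$, where $h(w):=\E[(1+w^2)/S^w]>0$. Equivalently,
\[
q(\alpha)=c_\kappa\,h(\cot\alpha)\,(\sin\alpha)^{8/\kappa}.
\]
By \eqref{Sbounds}, the family $(1+w^2)/S^w$, $w\in\R$, is uniformly integrable. Lemma~\ref{L:Sw} then shows that $h$ is continuous and that
\[
\lim_{|w|\to\infty}h(w)=\E\Delta^{-1}=\frac{1+3\beta}\beta=3+\frac\kappa4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:boundary}(ii)]
Conditioning on $W$ and substituting $w=v\sqrt s$, we get
\[
s^{p_0}\P(S>s)=c_\kappa\int_\R(s^{-1}+v^2)^{-1-\beta}\,\P\bigl(S^{v\sqrt s}>s\bigr)\,dv .
\]
By \eqref{Sbounds} and Markov's inequality, the probability on the right is at most $C(s^{-1}+v^2)^p$. Since $p<1+\beta$, the integrand is bounded by $C|v|^{-2-2\beta}\min(1,|v|^{2p})$. This bound is integrable because $p>p_0$. By dominated convergence and Lemma~\ref{L:Sw},
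\begin{align*}
\lim_{s\to\infty}s^{p_0}\P(S>s)&=c_\kappa\int_\R|v|^{-2-2\beta}\,\P(v^2\Delta>1)\,dv\\
&=\frac{c_\kappa}{p_0}\,\E\Delta^{p_0}=\frac{c_\kappa}{p_0}\Bigl(\frac\beta2\Bigr)^{p_0}\frac{\Gamma(\frac\beta2)}{\Gamma(\frac{1+3\beta}2)} .
\end{align*}
By \eqref{law}, $\P(\Im\gamma_1<y)=\P(S>4/y^2)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:boundary}(iii)]
For $j+l\le n$ put $m_{j,l}:=\E[(1+W^2)^jS^l]$. Since $n<p_0$, part (ii) and \eqref{student} give $\E(1+W^2+S)^n<\infty$, so these moments are finite. By \eqref{law}, $\E(\Im\gamma_1)^{-2n}=4^{-n}m_{0,n}$. It remains to verify \eqref{rec}.

The process $(U_r,1+\int_{-\infty}^re^{\rho-r}U_\rho^2\,d\rho)$ is stationary, and its marginal law is that of $(W,S)$. With $V=1+w^2$, its generator is $\mathcal L:=L_d+(V-s)\partial_s$. Hence $\E\,\mathcal Lf(W,S)=0$ for every smooth compactly supported function $f$ on $\R\times[1,\infty)$. Take $f_N:=V^js^l\phi((V+s)/N)$, where $\phi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $|\mathcal Lf_N|\le C(V+s)^n$ uniformly in $N$, and $\mathcal Lf_N\to\mathcal L(V^js^l)$ pointwise. By dominated convergence, $\mathcal L(V^js^l)$ also has mean zero. By \eqref{LV}, this means that
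\[
\bigl(\kappa j(2j-1)-8j-4l\bigr)m_{j,l}+2j\bigl(4-\kappa(j-1)\bigr)m_{j-1,l}+4l\,m_{j+1,l-1}=0 .
\]
For $(j,l)\ne(0,0)$ the coefficient of $m_{j,l}$ is strictly negative, because $\kappa(2j-1)<8$. This proves \eqref{rec}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADY} L.~Alili, D.~Dufresne and M.~Yor. Sur l'identit\'e de Bougerol pour les fonctionnelles exponentielles du mouvement brownien avec drift. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, Madrid, 1997, 3--14.

\bibitem{AGZ} G.~W.~Anderson, A.~Guionnet and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{BMY} O.~Butkovsky, V.~Margarint and Y.~Yuan. Law of the SLE tip. \emph{Electron. J. Probab.} 28 (2023). arXiv:2110.11247.

\bibitem{Duf} D.~Dufresne. The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scand. Actuar. J.} (1990), 39--79.

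\bibitem{DE} I.~Dumitriu and A.~Edelman. Matrix models for beta ensembles. \emph{J. Math. Phys.} 43 (2002), 5830--5847.

\bibitem{Ede} A.~Edelman. Eigenvalues and condition numbers of random matrices. \emph{SIAM J. Matrix Anal. Appl.} 9 (1988), 543--560.

\bibitem{ES} A.~Edelman and B.~D.~Sutton. From random matrices to stochastic operators. \emph{J. Stat. Phys.} 127 (2007), 1121--1165.

\bibitem{For} P.~J.~Forrester. \emph{Log-Gases and Random Matrices}. Princeton University Press, 2010.

\bibitem{ForD} P.~J.~Forrester. Dualities in random matrix theory. arXiv:2501.07144.

\bibitem{Gau} M.~Gaudin. Sur la loi limite de l'espacement des valeurs propres d'une matrice al\'eatoire. \emph{Nuclear Phys.} 25 (1961), 447--458.

\bibitem{VL} F.~Johansson Viklund and G.~F.~Lawler. Almost sure multifractal spectrum for the tip of an SLE curve. \emph{Acta Math.} 209 (2012), 265--322.

\bibitem{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32 (2004), 939--995.

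\bibitem{LMN} T.~J.~Lyons, V.~Margarint and S.~Nejad. Convergence to closed-form distribution for the backward SLE$_\kappa$ at some random times and the phase transition at $\kappa=8$. arXiv:1910.05519.

\bibitem{Mir} L.~Mirsky. Symmetric gauge functions and unitarily invariant norms. \emph{Quart. J. Math.} 11 (1960), 50--59.

\bibitem{Mui} R.~J.~Muirhead. Systems of partial differential equations for hypergeometric functions of matrix argument. \emph{Ann. Math. Statist.} 41 (1970), 991--1001.

\bibitem{RR} J.~A.~Ram\'irez and B.~Rider. Diffusion at the random matrix hard edge. \emph{Comm. Math. Phys.} 288 (2009), 887--906. arXiv:0803.2043.

\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005), 883--924.

\bibitem{Sch} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118 (2000), 221--288.

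\bibitem{SS} O.~Schramm and S.~Sheffield. Contour lines of the two-dimensional discrete Gaussian free field. \emph{Acta Math.} 202 (2009), 21--137.

\bibitem{Zh16} D.~Zhan. Ergodicity of the tip of an SLE curve. \emph{Probab. Theory Related Fields} 164 (2016), 333--360.

\bibitem{Zh19} D.~Zhan. Decomposition of Schramm--Loewner evolution along its curve. \emph{Stochastic Process. Appl.} 129 (2019), 129--152. arXiv:1509.05015.

\end{thebibliography}

\end{document}
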